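# Genuine multipartite entanglement in a microwave frequency comb of any length

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Josephson parametric amplifier with a bichromatic pump correlates many frequency modes, but the exponential number of bipartitions limited the original demonstration of full inseparability to seven of them. We prove that, in the linear model of this device, arbitrarily many modes are genuinely multipartite entangled at every pump strength below threshold and every nonzero transmission. Near threshold the entanglement survives arbitrary loss only beyond a critical number of modes, which we determine up to an additive constant. We also give a linear-time test that detects every fully inseparable Gaussian chain with short-range correlations and a fixed noise margin. On a two-dimensional lattice the same task is coNP-complete.

---

Frequency combs place many quantum modes in a single transmission line, which makes them attractive for measurement-based computation with continuous variables [1]. Such applications need entanglement that extends over the whole comb. In optics, full inseparability has been established for 60 frequency modes [2] and for a million temporal modes [3] by chaining local inequalities of the van Loock–Furusawa type [4]. These tests are sufficient conditions, tailored to a target state with enough squeezing.

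At microwave frequencies, genuine multipartite entanglement (GME) has been observed for three and four modes [5, 6], and nullifier squeezing for cluster states of 191 modes [7]. Jolin *et al.* [8] measured 64 modes of a bichromatically pumped Josephson parametric amplifier (JPA). They tested bipartitions one at a time and verified full inseparability for seven modes. Full inseparability has also been found in finite models of a Josephson laser [9], and additional pumps are known to weaken pairwise entanglement [10].

Recently Yang *et al.* [11] and Shchukin and van Loock [12] proved that a Gaussian state of finitely many modes is GME if and only if it is fully inseparable. For $N$ modes this still leaves $2^{N-1}-1$ bipartitions. Existing shortcuts are sufficient criteria [13–15] or require a connected graph of entangled pairs [12]. To our knowledge, it has remained open whether the comb is entangled as a whole at strong pumping, and whether the exponential search can be avoided without missing entangled states.

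In this work we answer both questions. We treat all bipartitions of the bichromatic comb analytically, including a regime where no two modes are entangled. We then show that the search can be avoided in one dimension but, unless P = NP, not in two. The results are theoretical, and their proofs are in the Supplementary Material.

We adopt the model of Ref. [8]. A resonator with frequency $\omega_0$ and linewidth $\kappa$ is pumped at $2\omega_0\pm\Delta/2$. The modes at $\omega_0+n\Delta/4$ obey

$$
\Big(\frac{\kappa}{2}-\frac{in\Delta}{4}\Big)a_n-\mu_1a^\dagger_{-2-n}-\mu_2a^\dagger_{2-n}=-\sqrt\kappa\,a_n^{\rm in},
\qquad a_n^{\rm out}=a_n^{\rm in}+\sqrt\kappa\,a_n, \tag{1}
$$

with vacuum at the input. As in the experiment, $|\mu_1|=|\mu_2|=\mu$, and the phases are arbitrary. We set $x=4\mu/\kappa$ and assume $0<x<1$. At $x=1$ the peak of the beating pump reaches the oscillation threshold. Each output mode is then mixed with vacuum at a transmission $\eta_n\in(0,1]$.

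Equation (1) splits the comb into three independent paths:

$$
K^0=(\dots,4,-2,0,2,-4,\dots),\qquad K^{\pm1}=\pm(1,-3,5,-7,\dots).
$$

A *window* is a set of $N\ge2$ consecutive modes of one path, with all other modes traced out. A state is fully inseparable if it is entangled across every bipartition $S|\bar S$. It is GME if it is not a mixture of states separable across possibly different bipartitions.

Our main result involves the critical length

$$
N_c=\frac{2x^2}{\sqrt{1-x^2}}. \tag{2}
$$

**Result 1.**

*(a) Suppose that $x<1/\sqrt2$, or that $N\ge\max\{21,\,N_c+9\}$. Then, for every $\Delta$ and all $\eta_n>0$, every window of $N$ modes has a non-positive partial transpose across every bipartition. It is therefore GME.*

*(b) Suppose that $2\le N\le N_c$. Then any given window of $N$ modes in $K^0$ has a separable bipartition once $\Delta/\kappa$ and a common transmission $\eta$ are small enough.*

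For $x<1/\sqrt2$ neighbouring modes are entangled, and the familiar chaining argument applies. That argument fails at stronger pumping: for $x\ge1/\sqrt2$ and $\Delta/\kappa\to0$, every pair of modes in $K^0$ is separable. Long windows are nevertheless GME. Analysing a small subset of the comb can thus hide entanglement that a larger subset reveals.

To quantify robustness, let $V$ be the covariance matrix, normalized so that the vacuum has $V=\mathbb 1$, and let $\Omega$ be the symplectic form. Define

$$
t(S)=\min\{t\in\mathbb R:\ V+t\mathbb 1\ge\gamma \text{ for some real } \gamma=\gamma_S\oplus\gamma_{\bar S} \text{ with } \gamma+i\Omega\ge0\},\qquad t_*=\min_S t(S), \tag{3}
$$

where $S$ and $\bar S$ are nonempty. Any state separable across $S|\bar S$ has $t(S)\le0$, and the converse holds for Gaussian states [16]. Hence $t_*>0$ certifies full inseparability, and for Gaussian states it is equivalent to GME. The margin $t_*$ corresponds to $t_*/2$ added noise photons per mode.

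The parameters of Ref. [8] are $\kappa/2\pi=124$ MHz, $\mu/2\pi=15.6$ MHz and $\Delta/2\pi=9.2$ MHz, so $x\approx0.50$. In the model, the 64 measured modes then form three GME sets of 32, 16 and 16 modes, each with $t_*>0.11\,\eta$. No larger set is possible among these modes, since the paths are independent. The same three sets remain GME for all $x\le0.99$.

An experiment also needs a test that does not assume Eq. (1). Each $t(S)$ is a semidefinite program [17], so the difficulty lies in the minimum over $S$. Order the modes along a line. For a window $W$ of $\ell\le N$ consecutive modes, let $t_W(S)$ be the margin (3) of the submatrix $V_W$ with the induced split, one side of which may be empty. Put

$$
\tau_\ell=\min_S\max_W t_W(S),\qquad \xi=\max_j\sum_k(j-k)^2\|V_{jk}\|, \tag{4}
$$

where $V_{jk}$ are the $2\times2$ blocks of $V$.

**Result 2.** *For every covariance matrix,*

$$
\tau_\ell\le t_*\le\tau_\ell+\frac{\pi^2\xi}{2(\ell+1)^2}. \tag{5}
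$$

*Computing $\tau_\ell$ takes at most $N2^{\ell-1}$ semidefinite programs on $\ell$ modes and $O(N2^\ell)$ comparisons.*

Thus $\tau_\ell>0$ certifies full inseparability of any state, Gaussian or not. Conversely, every fully inseparable Gaussian state is detected once $\ell+1>\pi\sqrt{\xi/2t_*}$, even if some bipartitions are bound entangled. For the comb, $\xi$ is bounded independently of $N$, so at fixed margin the cost is linear in $N$.

If each $V_W$ is measured to within $\delta$ in operator norm, $\tau_\ell$ changes by at most $\delta$. A measured value above $\delta$ is therefore a certificate, with no need to reconstruct a physical covariance matrix first.

Multitone pumps now produce two-dimensional graphs [7], so it is natural to ask for a similar test there. For one fixed bipartition, Gaussian separability is decidable efficiently [17, 18]. The search over bipartitions, however, is hard.

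**Result 3.** *Given a covariance matrix with the promise $|t_*|\ge1/900$, deciding whether the Gaussian state is GME is coNP-complete. This remains true for a bilayer square lattice with nearest-neighbour correlations only. Under the exponential time hypothesis, the general problem has no algorithm running in time $2^{o(N)}$.*

This is a worst-case statement, and particular lattice states may still have simple witnesses. It shows that the exponential cost met in Ref. [8] is intrinsic to any general method that detects all such states, even at constant margin.

In conclusion, the bichromatic comb is GME over arbitrarily many modes and at any loss, and its full inseparability can be verified in linear time. Result 1 assumes equal pumps and neglects the Kerr nonlinearity and pump depletion, which matter close to threshold. We have not reanalysed the data of Ref. [8], and inferring GME from a measured $\tau_\ell$ requires the state to be Gaussian. Applying Eq. (4) to existing comb data is a natural next step.

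---

# Supplementary Material

## I. Output correlations of the comb

### A. Langevin equation on a chain

The only cycle in each coupling graph is the self-loop at the root of $K^{\pm1}$. We choose the phase of the root to make this loop positive, and then fix the other mode phases one bond at a time. These local rotations give $\mu_1=\mu_2=\mu$.

For $K^c$, with $c\in\{0,\pm1\}$, assign to each *site* $j\in\mathbb Z$ the mode $n_j=(-1)^j(2j+c)$. Let $b_j=a_{n_j}$ for even $j$ and $b_j=a^\dagger_{n_j}$ for odd $j$. Equation (1) and its adjoint give

$$
b^{\rm out}=(1-2L^{-1})\,b^{\rm in},\qquad L=\Lambda-H, \tag{S1}
$$

where $\Lambda$ is diagonal and

$$
\Lambda_j=1-i\frac{(2j+c)\Delta}{2\kappa},\qquad (Hf)_j=g(f_{j-1}+f_{j+1}),\qquad g=\frac x2<\frac12 .
$$

Since $|\Lambda_j|\ge1$ and $\|H\|=x$, the series $L^{-1}=\sum_m(\Lambda^{-1}H)^m\Lambda^{-1}$ converges. Its entries are continuous in $\Delta$ and satisfy

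$$
|(L^{-1})_{jk}|\le \frac{x^{|j-k|}}{1-x}. \tag{S2}
$$

In $K^0$ each mode occupies one site. In $K^{\pm1}$ it occupies the two sites $j$ and $-j-c$, which have opposite parity. Any window of $N$ modes is represented by $N$ consecutive sites. A window containing the root of $K^{\pm1}$ may instead be represented by $2N$ consecutive sites.

### B. Entanglement test

Let $A$ and $B$ be linear combinations of annihilation operators on $S$ and $\bar S$. A state with positive partial transpose (PPT) satisfies

$$
\langle A^\dagger A\rangle+\langle B^\dagger B\rangle+2\,\mathrm{Re}\langle AB\rangle\ge0. \tag{S3}
$$

Indeed, the left side is the expectation of $(A+B')^\dagger(A+B')$ in the partial transpose, where $B'$ is $B$ with conjugated coefficients. This is a standard inequality of the Duan and Hillery–Zubairy type [19, 20].

Dividing the coefficient of each $a_n$ by $\sqrt{\eta_n}$ exactly undoes the effect of loss on (S3). For Result 1(a) we may therefore take $\eta_n=1$.

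Given a bipartition, colour a site of the window *red* if it is even with $n_j\in S$, or odd with $n_j\in\bar S$. Colour the other sites of the window *blue*. Two adjacent sites lie on opposite sides of the bipartition exactly when they have the same colour. We call such a pair a *cut bond* of that colour. Every bipartition has at least one. The cut bonds divide the window into *runs*, within which the colours alternate.

For $X=\sum_jh_j^*b_j^{\rm out}$ define

$$
Q(h)=\tfrac12\langle\{X,X^\dagger\}\rangle-\tfrac12\|h\|^2 .
$$

If $h$ is supported on one colour, then $X$ or $X^\dagger$ has the form $A+B^\dagger$, and $Q(h)$ is the left side of (S3).

Write $h=L^\dagger f$, that is,

$$
h_j=\Lambda_j^*f_j-g(f_{j-1}+f_{j+1}). \tag{S4}
$$

For vacuum input, Eq. (S1) gives $\langle\{X,X^\dagger\}\rangle=\|h-2f\|^2$. Since $\mathrm{Re}\,\Lambda_j=1$, we have $\mathrm{Re}\,f^\dagger h=\|f\|^2-f^\dagger Hf$. Hence

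$$
Q(h)=2f^\dagger Hf=4g\,E(f),\qquad E(f)=\sum_j\mathrm{Re}\,f_j^*f_{j+1}. \tag{S5}
$$

Call a site *passive* if $h_j=0$. To violate (S3), it suffices to find $f$ with $E(f)<0$ whose non-passive sites lie in the window and share one colour. The constructions for part (a) use only $\mathrm{Re}\,\Lambda_j=1$. We may thus shift or reflect the site labels and exchange the colours.

## II. Multipartite entanglement of the comb

### A. Passive tails

Let $\lambda\in(0,1)$ solve $\lambda=g/(1-g\lambda)$, and set

$$
\beta=\frac{\lambda}{1-\lambda^2}=\frac{g}{\sqrt{1-4g^2}},\qquad\text{so that}\quad N_c=8g\beta .
$$

Given $f_0$, we make all sites $j<0$ passive by setting $f_j=r_jf_{j+1}$ with

$$
r_j=\frac{g}{\Lambda_j^*-g\,r_{j-1}} .
$$

Each step maps the disc $|r|\le\lambda$ into itself with derivative at most $\lambda^2$ in modulus. The continued fraction therefore converges, and $|r_j|\le\lambda$. The bonds to the left of site 0 contribute at most

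$$
(\lambda+\lambda^3+\cdots)|f_0|^2=\beta|f_0|^2
$$

to $E$, with equality if all $\Lambda_j=1$.

If a site $-k$ with $1\le k\le3$ is allowed to be non-passive, we can instead set $f_j=0$ for $j\le-k$. Starting from $r_{-k}=0$, the next two ratios have moduli at most $1/2$ and $2/3$. This terminated tail contributes at most $(\tfrac23+\tfrac29)|f_0|^2\le|f_0|^2$.

We say that these two tails have *cost* $C=\beta$ and $C=1$.

### B. Weak pumping

If $x<1/\sqrt2$, then $\beta<1/2$. At a cut bond $(0,1)$ take $f_0=1$ and $f_1=-1$, with passive tails on both sides. Then $E\le2\beta-1<0$. This proves Result 1(a) in that range.

For a common transmission $\eta$ and added noise $t$, the left side of (S3) becomes $\eta Q(h)+t\|h\|^2/2$. Equation (S4) gives $|h_0|,|h_1|\le\Lambda_{\max}+g+g\lambda$, where $\Lambda_{\max}$ is the largest $|\Lambda_j|$ in the window. Therefore

$$
t_*\ge\frac{4g\eta\,(1-2\beta)}{(\Lambda_{\max}+g+g\lambda)^2}. \tag{S6}
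$$

For the parameters of Ref. [8] and $|n|\le32$, we have $g\approx0.252$, $\beta\approx0.291$, $\lambda\approx0.270$ and $\Lambda_{\max}<1.56$. This gives $t_*>0.11\,\eta$.

### C. Three entangled patterns

For any $x<1$, each of the following patterns gives a violation of (S3).

**Pattern 1: two successive cut bonds have the same colour.**

Let them be red, at $(0,1)$ and $(2m+1,2m+2)$ with $m\ge0$. Set $f_{2k+1}=(-1)^k$ for $0\le k\le m$, and $f_j=0$ at all other $j>0$. The blue sites $2,4,\dots,2m$ are passive, as are all sites beyond $2m+2$.

Set $f_0=-1/(2\beta)$ and attach a passive tail. Then

$$
E\le-\frac1{2\beta}+\frac1{4\beta}<0 .
$$

**Pattern 2: a cut bond borders a long run.**

Let $(0,1)$ be a red cut bond, and let the run starting at site 1 contain at least $2m+1$ sites. Assume $m>4gC$. Here $C=\beta$ is always available, and $C=1$ is available if one of the sites $-1,-2,-3$ is red.

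Set $f_{2k+1}=(-1)^k(1-k/m)$ for $0\le k\le m$, and $f_j=0$ for $j>2m+1$. Make the sites $2,4,\dots,2m$ passive by choosing

$$
f_{2k}=g\,(f_{2k-1}+f_{2k+1})/\Lambda_{2k}^* .
$$

The two bonds at each such site contribute at most $g|f_{2k-1}+f_{2k+1}|^2=g/m^2$. With $f_0=-1/(2C)$ and a tail of cost $C$,

$$
E\le\frac gm-\frac1{4C}<0 .
$$

**Pattern 3: five successive cut bonds alternate in colour.**

Let the first be red. The four runs between them have even length, so the bonds are

$$
(0,1),\quad(2p,2p+1),\quad(2q,2q+1),\quad(2r,2r+1),\quad(n,n+1),
$$

with $n$ even and $0<p<q<r<n/2$. The set $U$ of blue sites among $1,\dots,n$ has $n/2$ elements. It contains the odd site $i=2p+1$ and the even site $k=2r$, and $k-i\ge3$.

Take $f$ supported on $1,\dots,n$. Outside this interval only the red sites $0$ and $n+1$ can be non-passive. For the rest of this argument, $L$, $\Lambda$ and $H$ denote the $n\times n$ truncations. The admissible vectors form the space

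$$
\mathcal F=\{f\in\mathbb C^n:(L^\dagger f)_j=0\text{ for all }j\in U\},\qquad\dim\mathcal F\ge n/2 .
$$

The eigenvalues of $H$ are $2g\cos[\pi m/(n+1)]$ for $1\le m\le n$. Half are positive and half are negative. The inverse $H^{-1}$ connects only sites of opposite parity, so its diagonal vanishes. Solving $Hy=e_i$ from the left end gives $y_{i+1}=1/g$, $y_{i+3}=-1/g$, and so on. Hence $|(H^{-1})_{ik}|=1/g$.

Now consider

$$
G=L^\dagger H^{-1}L=\Lambda^\dagger H^{-1}\Lambda-2+H .
$$

It has $G_{ii}=G_{kk}=-2$ and $|G_{ik}|=|\Lambda_i\Lambda_k|/g>2$. Some $v$ supported on $\{i,k\}\subset U$ therefore has $v^\dagger Gv>0$.

The vector $z=H^{-1}Lv$ satisfies $z^\dagger Hz>0$. It also satisfies $f^\dagger Hz=(L^\dagger f)^\dagger v=0$ for all $f\in\mathcal F$, so $z\notin\mathcal F$. If $H$ were nonnegative on $\mathcal F$, it would be nonnegative on $\mathcal F\oplus\mathbb Cz$, whose dimension exceeds $n/2$. This contradicts its $n/2$ negative eigenvalues. Some $f\in\mathcal F$ thus has $E(f)<0$.

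### D. Arbitrary bipartitions

Consider a window of $N\ge\max\{21,N_c+9\}$ sites, and suppose that a bipartition avoids all three patterns.

By Pattern 1, its cut bonds alternate in colour. By Pattern 3, there are at most four of them. There are thus at most five runs, and the longest has at least five sites.

Take a cut bond at an end of the longest run. Label it $(0,1)$ with site 1 in the run, and call its colour red. Suppose that site $-3$ belongs to the window.

- If one of $-1,-2,-3$ is red, Pattern 2 occurs with $C=1$ and $m=2>4g$.
- If all three are blue, they form Pattern 1.

Hence at most three sites lie beyond each end of the longest run. Its length is therefore at least $N-6\ge8g\beta+3$. It borders a cut bond, so Pattern 2 occurs with $C=\beta$ and $m=\lfloor4g\beta\rfloor+1$. This is a contradiction.

Every bipartition therefore violates (S3). The window is a Gaussian state of finitely many modes, so it is GME by the equivalence of Refs. [11, 12]. This completes the proof of Result 1(a).

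The argument uses only the number of sites. Each of the three sets measured in Ref. [8] is represented by 32 sites, and $N_c<14$ for $x\le0.99$. This gives the range quoted in the main text.

### E. Short windows and pairs

In $K^0$ we have $\langle b_jb_k\rangle=0$ and $[b_j,b_k]=0$ at the output. Partial transposition changes the commutators $[b_j,b_j^\dagger]=(-1)^j$ into $+1$ on red sites and $-1$ on blue sites. For a Gaussian state, PPT is equivalent to the uncertainty relation with these commutators:

$$
\eta Q(h)+\tfrac12\|h\|^2\ge\tfrac12\left|\,\|h_{\rm red}\|^2-\|h_{\rm blue}\|^2\right|
$$

for all $h$ in the window. Equivalently,

$$
\eta Q(h)+\|h_{\rm red}\|^2\ge0\quad\text{and}\quad\eta Q(h)+\|h_{\rm blue}\|^2\ge0. \tag{S7}
$$

If $Q$ is positive definite on each colour separately, both inequalities hold for small $\eta$, because the relevant Schur complements are $\mathbb 1+O(\eta)$.

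Set $\Lambda_j=1$ and separate site 1 from sites $2,\dots,N$. The colour classes are $\{1,2,4,\dots,2m\}$, with $m=\lfloor N/2\rfloor$, and $\{3,5,\dots\}$. For $h$ on the first class, eliminating the passive sites gives exactly

$$
E=\beta|f_1|^2+\mathrm{Re}\,f_1^*f_2+g\sum_{k=1}^{m-1}|f_{2k}+f_{2k+2}|^2+\beta|f_{2m}|^2. \tag{S8}
$$

By the Cauchy–Schwarz inequality, the last two terms sum to at least $|f_2|^2/R$, where $R=(m-1)/g+1/\beta$. The form is therefore positive definite if $R<4\beta$, that is, if

$$
m-1<\frac{N_c}{2}-\sqrt{1-x^2}.
$$

This holds whenever $N\le N_c$. On the second class, $E$ consists of two tail terms and squares as in (S8), so it is also positive definite.

By continuity, both properties persist for small $\Delta/\kappa$. The bipartition is then PPT for small $\eta$. A PPT Gaussian state with a single mode on one side is separable [16], which proves Result 1(b).

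Finally, consider two modes of $K^0$ with $\Lambda_j=1$ and $x\ge1/\sqrt2$, so that $\beta\ge1/2$. If they are adjacent, Eq. (S8) with $m=1$ is nonnegative. Otherwise, let $\phi$ be the restriction of $f$ to the passive sites between them. By (S4), the bonds touching these sites contribute $\phi^\dagger(1-H/2)\phi/g\ge0$, and the tails are also nonnegative. In both cases $Q\ge0$ on the pair. Then (S7) holds at every $\eta$, and the pair is separable.

## III. Sliding-window test

### A. Localization of the noise margin

Restricting a feasible $\gamma$ in Eq. (3) to a window shows that $t_W(S)\le t(S)$. This gives the first inequality in (5).

For the second we adapt the IMS localization method for Schrödinger operators [21]. Define

$$
\chi(j)=\sqrt{\frac{2}{\ell+1}}\,\sin\frac{\pi j}{\ell+1}\quad\text{for }1\le j\le\ell,
$$

and $\chi(j)=0$ otherwise. For $a\in\mathbb Z$, let the diagonal matrix $\chi_a$ multiply both quadratures of mode $j$ by $\chi(j-a)$. Then $\sum_a\chi_a^2=\mathbb 1$, and each nonzero $\chi_a$ is supported in some window $W_a$ of $\ell$ modes.

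Fix $S$ and put $t=\max_Wt_W(S)$. Choose physical covariance matrices $\gamma_a\le V_{W_a}+t\mathbb 1$ that are block diagonal for the induced splits. The matrix $\gamma=\sum_a\chi_a\gamma_a\chi_a$ is block diagonal for $S|\bar S$, and

$$
\gamma+i\Omega=\sum_a\chi_a(\gamma_a+i\Omega)\chi_a\ge0,\qquad\gamma\le t\mathbb 1+\sum_a\chi_aV\chi_a. \tag{S9}
$$

The $(j,k)$ block of $V-\sum_a\chi_aV\chi_a$ is $[1-c(j-k)]V_{jk}$, where $c(d)=\sum_j\chi(j)\chi(j+d)$ and $c(1)=\cos[\pi/(\ell+1)]$. The triangle inequality gives

$$
0\le1-c(d)=\tfrac12\|\chi-\chi(\cdot+d)\|^2\le d^2[1-c(1)]\le\frac{\pi^2d^2}{2(\ell+1)^2}.
$$

The norm of a symmetric block matrix is at most its largest row sum of block norms. Hence

$$
\Big\|V-\sum_a\chi_aV\chi_a\Big\|\le\frac{\pi^2\xi}{2(\ell+1)^2}.
$$

Together with (S9), this yields $t(S)\le t+\pi^2\xi/[2(\ell+1)^2]$. Minimizing over $S$ proves (5).

### B. Evaluation

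First tabulate $t_W$ for the $2^{\ell-1}$ splits of each window. Then assign the modes to $S$ or $\bar S$ from left to right, by dynamic programming. The state of this recursion consists of the last $\ell-1$ assignments and one bit recording whether both sides have been used.

For each state, store the smallest achievable maximum of $t_W$ over the windows completed so far. Later windows depend on the past only through this state, so the recursion is exact. There are at most $2^\ell$ states per step, each with two successors. At the end, $\tau_\ell$ is the smallest stored value among the states that have used both sides. This proves Result 2.

For the comb, Eq. (S5) shows that the normally ordered moments are entries of $2L^{-1}H(L^\dagger)^{-1}$, multiplied by loss factors. By (S2) they decay exponentially along each path. Thus $\xi$ is bounded by a function of $x$ alone.

## IV. Hardness of the general problem

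### A. Weakly squeezed networks

Let $M$ be the weighted adjacency matrix of a graph on $N$ modes, with nonnegative weights and row sums at most 6. Set $\epsilon=1/90$, $\sigma_z=\mathrm{diag}(1,-1)$ and

$$
V=(1+1.3\,\epsilon)\mathbb 1+\epsilon\,M\otimes\sigma_z. \tag{S10}
$$

Let $M_S$ retain only the bonds crossing $S|\bar S$. We claim that

$$
\epsilon\,(\|M_S\|-1.3)\le t(S)\le\epsilon\,(\|M_S\|-1.1). \tag{S11}
$$

For any real symmetric $M'$ with $\|M'\|\le6$, the matrix

$$
\gamma(M')=(1+18\epsilon^2)\mathbb 1+\epsilon\,M'\otimes\sigma_z
$$

is physical. Indeed, diagonalizing $M'$ orthogonally gives positive single-mode matrices with determinant at least $(1+18\epsilon^2)^2-36\epsilon^2\ge1$. Since $18\epsilon^2=0.2\,\epsilon$, we have $V\ge\gamma(M)$, so $V$ is physical too.

The matrix $\gamma(M-M_S)$ is block diagonal, and

$$
V+t\mathbb 1-\gamma(M-M_S)=(t+1.1\,\epsilon)\mathbb 1+\epsilon\,M_S\otimes\sigma_z .
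$$

This gives the upper bound in (S11).

If $t$ is feasible in Eq. (3), the centred Gaussian state with covariance $V+t\mathbb 1$ is separable. Its moments are

$$
\langle a_j^\dagger a_k\rangle=\tfrac12(t+1.3\,\epsilon)\delta_{jk},\qquad\langle a_ja_k\rangle=\tfrac12\epsilon M_{jk}.
$$

In (S3), take as coefficients of $A$ and $-B$ the leading unit singular vectors of the $S\times\bar S$ block of $M$. The result is $t+1.3\,\epsilon-\epsilon\|M_S\|\ge0$, which is the lower bound.

### B. Reduction from satisfiability

We use *strong* bonds of weight 2 and *weak* bonds of weight 1. Call a bipartition *admissible* if it cuts no strong bond and at most one weak bond at each mode. Admissible bipartitions have $\|M_S\|\le1$, and all others have $\|M_S\|\ge\sqrt2$. By (S11),

$$
t_*\le-\tfrac1{900}\ \text{ if an admissible bipartition exists},\qquad t_*>\tfrac1{900}\ \text{ otherwise}. \tag{S12}
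$$

Finding one is a variant of the matching-cut problem, which Chvátal proved NP-complete [22]. We give a direct reduction in order to control the size and geometry.

The problem NAE-3SAT asks for an assignment of $n$ Boolean variables such that none of $m$ clauses, each on three distinct variables, has all its literals equal. It is NP-complete [23].

Introduce one *group* of modes for each literal $y$ and $\bar y$, and two reference groups $\mathbf 0$ and $\mathbf 1$. A *junction* $(u;v,w)$ consists of three new modes, one in each of the groups $u,v,w$, with weak bonds from the first to the other two. We use the following junctions:

- For each variable $y$, use $(y;\mathbf 0,\mathbf 1)$, $(\bar y;\mathbf 0,\mathbf 1)$, $(\mathbf 0;y,\bar y)$ and $(\mathbf 1;y,\bar y)$.
- For each clause with literals $l_1,l_2,l_3$, use $(\bar l_1;l_2,l_3)$.

Join the modes of each group into a path of strong bonds. The row sums are at most 6, and $N=3(4n+m)$.

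A bipartition is admissible exactly when it keeps each group together and, at every junction, places $u$ on the same side as $v$ or $w$.

If $\mathbf 0$ and $\mathbf 1$ were on the same side, the first two junctions of each variable would put every group there, leaving the other side empty. They must therefore be on opposite sides, and those two junctions then impose no condition. The next two junctions require exactly that $y$ and $\bar y$ be on opposite sides, which defines a truth assignment. The clause junction fails exactly when $l_1=l_2=l_3$.

An admissible bipartition thus exists if and only if the formula is satisfiable. By (S12) and Refs. [11, 12], the state (S10) is GME if and only if the formula is unsatisfiable.

The promise problem also belongs to coNP. A bipartition and a matrix $\gamma$ certify separability, and the margin allows $\gamma$ to be rounded to rational entries of polynomial length.

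The exponential time hypothesis and the sparsification lemma exclude time $2^{o(n+m)}$ for 3SAT [24]. The standard linear-size reduction transfers this bound to NAE-3SAT. Since $N$ is linear in $n+m$, it excludes time $2^{o(N)}$ for our problem.

### C. Two-dimensional lattice

Take a bilayer square lattice with one row per group. Give each junction $(u;v,w)$ three adjacent columns, assigned to the groups $v,u,w$ in that order.

Place strong bonds along all rows of the lower layer and all columns of the upper layer. Join each column to the row of its group by one strong interlayer bond. At the top of the upper layer, join the middle column of each junction to its two neighbours by weak bonds.

All bonds connect nearest neighbours, and all row sums are at most 6. The components formed by strong bonds correspond to the groups, and the junction constraints are unchanged. The reduction therefore applies with $O((n+m)^2)$ modes. This completes the proof of Result 3.
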